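\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Gstar}{G^{\star}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\alg}{\textnormal{\textsc{Discounted-Cover}}}
\renewcommand{\emptyset}{\varnothing}

\title{A Short Proof of the Optimal Query Bound\\ for Stochastic Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic vertex cover, each edge of a known $n$-vertex graph $G$ is
present independently with probability $p$, and we must find a small vertex
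cover of the present edges after querying only a few edges of $G$.
Van den Brand, G{\o}rtz, Pabbaraju, Panigrahi, Stein, Stouras, Svensson, and
Vakilian (STOC 2026) showed that $O(n/(\eps^5p))$ non-adaptive queries suffice
for a $(1+\eps)$-approximation, which is optimal in $n$ and $p$. We give a
short, elementary proof of their theorem. We query the induced subgraph that
maximizes an exponential potential. Branching once on a vertex shows that this
subgraph has low degree, and one exponential-moment estimate gives the
approximation factor. The proof also yields a stronger bound: only
$O(\log(1/\eps)/(\eps^2p))$ edges are queried at each vertex.
\end{abstract}

\section{Introduction}

An instance of \emph{stochastic vertex cover} consists of a \emph{base graph}
$G=(V,E)$ on $n$ vertices and a probability $p\in(0,1]$. Keeping each edge
independently with probability $p$ produces the \emph{realized graph} $\Gstar$,
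which is hidden from the algorithm. A query to an edge tells whether it was
kept. The task is to cover all edges of $\Gstar$ using few queries, with a set
whose expected size is close to $\opt$, the expected size of a minimum vertex
cover of $\Gstar$.

This query model comes from work on matchings, beginning with Blum et
al.~\cite{Blum15}; see~\cite{DGY26} for that history and a recent tight bound.
Behnezhad, Blum, and Derakhshan~\cite{BBD22} brought it to vertex cover. They
obtained a $(2+\eps)$-approximation with $O(n/(\eps^3p))$ queries, and showed
that every constant approximation needs $\Omega(n/p)$ queries. Derakhshan,
Durvasula, and Haghtalab~\cite{DDH23} lowered the factor to $3/2+\eps$ with
$O(n/(\eps p))$ queries. Derakhshan, Saneian, and Xun~\cite{DSX25} reached
$1+\eps$, at the price of an additional Ruzsa--Szemer\'edi factor
$\mathrm{RS}(n)$ in the number of queries.

Van den Brand et al.~\cite{Brand26} settled the problem with a
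$(1+\eps)$-approximation using $O(n/(\eps^5p))$ queries. Their algorithm is easy
to state, but its analysis has several layers. It sorts the vertices into three
classes by their probability of being in the optimum, runs a greedy seed
selection on the middle class, and extends the seeds to a set that depends on
$\Gstar$. It then removes this dependence by conditioning and a union bound. The
last step rests on a concentration theorem, proved by Freedman's inequality and
a second greedy construction, or alternatively by Talagrand's inequality and a
theorem of Erd\H{o}s and Gallai. Small values of $\opt$ are treated separately.
We know of no other proof.

\subsection{Our Result}

We prove the main theorem of~\cite{Brand26} in the following stronger form.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, there is a deterministic, non-adaptive algorithm that
always outputs a vertex cover of $\Gstar$, whose output has expected size at most
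$(1+\eps)\,\opt$, and that queries at most
\[
   D:=\frac{36\ln(6/\eps)}{\eps^2p}
\]
edges at each vertex. In particular, it makes at most
$nD/2=O(n/(\eps^5p))$ queries.
\end{theorem}

As in~\cite{Brand26}, running time is unrestricted, and the edges may have
different probabilities $p_e\ge p$. The proof is self-contained. It needs no
vertex classes, seed set, adaptive surrogate, or case distinction on $\opt$, and
it invokes no outside concentration inequality.

\subsection{Our Techniques}

\paragraph{Buying vertices at a discount.}
Like~\cite{DDH23,Brand26}, we fix a set $U\subseteq V$, put all of $V\setminus U$
in the cover, and query the edges inside $U$. What is new is the choice of $U$.
Pretend that each vertex outside $U$ costs only $1-\delta$, where $\delta=\eps/3$,
and let $\cost(U)$ be the resulting random price of the cover. We choose $U$ to
maximize $\E[e^{-\delta\,\cost(U)}]$, with no constraint on the number of edges.

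\paragraph{The maximizer has low degree.}
A cover contains either a vertex $v$ or all of its realized neighbors. Buying
these vertices at the discount saves $\delta$ in the first case, and about
$\delta$ per neighbor in the second. After exponentiating, the better of the two
cases is bounded by their sum. The edges at $v$ are independent of all the
others, so this sum can be compared with the potentials of smaller sets. If $v$
has high degree, one of those sets has a larger potential than $U$.

\paragraph{The maximizer is cheap.}
The potential of the maximizer is at least that of $V$, which is at least
$e^{-\delta\,\opt}$. To turn this into a bound on the expected cost, we use the
following estimate. Here and below, $\varphi(x):=e^x-1-x$.

\begin{theorem}\label{thm:conc}
For any base graph and any edge probabilities, the size $Z$ of a minimum vertex
cover of the realized graph satisfies
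\[
   \E\bigl[e^{\theta(Z-\E Z)}\bigr]\le \exp\bigl(3\,\varphi(\theta)\,\E Z\bigr)
   \qquad\text{for all }\theta\in\mathbb{R}.
\]
\end{theorem}

\paragraph{Relation to earlier arguments.}
Branching on a vertex or its neighborhood is classical. It drives the container
method of Kleitman and Winston~\cite{KW82}, as well as the seed selection
in~\cite{Brand26}. Replacing a maximum by a sum of exponentials is also a standard
device~\cite{BLM13}. Theorem~\ref{thm:conc} is a moment form of
\cite[Theorem~1.2]{Brand26}, and we prove it with the mixed vertex and edge
exposure introduced there. That exposure relies on a structural
lemma~\cite[Lemma~4.4]{Brand26}. Censor-Hillel, Dudeja, and
Giakkoupis~\cite{CDG26} used the construction behind that lemma to obtain a closely
related bound with the same constant $3$ as ours. We replace the construction by a
few lines about greedy matching, using the familiar principle that such a matching
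leaves few edges behind (see, e.g.,~\cite{LMSV11,ABV26}).

\paragraph{Roadmap.}
Section~\ref{sec:alg} states the algorithm. Section~\ref{sec:analysis} derives
Theorem~\ref{thm:main} from Theorem~\ref{thm:conc}, which is proved in
Section~\ref{sec:conc}.

\section{The \alg\ Algorithm}\label{sec:alg}

\subsection{Notation and Terminology}

Each edge $e\in E$ belongs to $\Gstar$ independently with a known probability
$p_e\ge p$. For $U\subseteq V$, we write $E(U)$ for the edge set of the induced
subgraph $G[U]$, and $\tau(U)$ for the size of a minimum vertex cover of
$\Gstar[U]$. Thus $\tau(U)$ is a random variable determined by the realization of
$E(U)$, and $\opt=\E[\tau(V)]$. Fix $\eps\in(0,1]$, let $\delta:=\eps/3$, and define
\[
   \cost(U):=(1-\delta)\,|V\setminus U|+\tau(U),
   \qquad
   \Phi(U):=\E\bigl[e^{-\delta\,\cost(U)}\bigr].
\]
The potential $\Phi(U)$ is a positive number that can be evaluated from the input
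without any queries.

\subsection{Description of the Algorithm}

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\textbf{Algorithm:} \alg
\begin{enumerate}
  \item Choose $W\subseteq V$ maximizing $\Phi(W)$, breaking ties by a fixed rule.
  \item Query all edges in $E(W)$.
  \item Output $V\setminus W$ together with a minimum vertex cover of $\Gstar[W]$.
\end{enumerate}
\end{mdframed}

The set $W$ does not depend on $\Gstar$, so the queries are deterministic and
non-adaptive.

\begin{claim}\label{cl:feasible}
The output is a vertex cover of $\Gstar$ of size $|V\setminus W|+\tau(W)$.
\end{claim}

\begin{proof}
A realized edge that misses $V\setminus W$ lies in $\Gstar[W]$, and the second part
of the output covers it. The two parts are disjoint.
\end{proof}

\section{Analysis of the \alg\ Algorithm}\label{sec:analysis}

We use the maximality of $W$ twice. Comparing $W$ with its subsets bounds the
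number of queries, and comparing $W$ with $V$ bounds the size of the output.

\subsection{Bounding the Number of Queries}

\begin{lemma}\label{lem:degree}
Every vertex of $G[W]$ has degree at most $4\ln(2/\delta)/(\delta^2p)=D$.
\end{lemma}

\begin{proof}
Fix $v\in W$, and let $d$ be its degree in $G[W]$. Let $W':=W\setminus\{v\}$, and let
$N\subseteq W'$ be the random set of neighbors of $v$ in $\Gstar[W]$. Consider any
realization, and a minimum vertex cover $C$ of $\Gstar[W]$.
\begin{itemize}
\item If $v\in C$, then $C\setminus\{v\}$ covers $\Gstar[W']$. So
$\tau(W)\ge\tau(W')+1$, and
\[
   \cost(W)\ge\cost(W')+1-(1-\delta)=\cost(W')+\delta .
\]
\item If $v\notin C$, then $N\subseteq C$, and $C\setminus N$ covers
$\Gstar[W'\setminus N]$. So $\tau(W)\ge\tau(W'\setminus N)+|N|$, and
\[
   \cost(W)\ge\cost(W'\setminus N)+|N|-(1-\delta)(|N|+1)
   \ge\cost(W'\setminus N)+\delta|N|-1 .
\]
\end{itemize}
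Hence, in every realization,
\begin{equation}\label{eq:branch}
   e^{-\delta\,\cost(W)}
   \le e^{-\delta^2}\,e^{-\delta\,\cost(W')}
     + e^{\delta-\delta^2|N|}\,e^{-\delta\,\cost(W'\setminus N)} .
\end{equation}

The set $N$ is determined by the edges at $v$, while for each fixed $A\subseteq W'$
the variable $\cost(W'\setminus A)$ is determined by the other edges. So, whenever
$\Pr[N=A]>0$,
\[
   \E\bigl[e^{-\delta\,\cost(W'\setminus N)}\bigm| N=A\bigr]
   =\Phi(W'\setminus A)\le\Phi(W).
\]
We also have $\Phi(W')\le\Phi(W)$. Taking expectations in~\eqref{eq:branch} and
dividing by $\Phi(W)$ gives
\begin{equation}\label{eq:key}
   1\le e^{-\delta^2}+e^{\delta}\,\E\bigl[e^{-\delta^2|N|}\bigr].
\end{equation}

Let $\beta:=1-e^{-\delta^2}$. Since $\delta\le1/3$, we have $\beta\ge\delta^2/2$ and
$e^\delta\le2$. The $d$ edges of $G[W]$ at $v$ are independent, so
\[
   \E\bigl[e^{-\delta^2|N|}\bigr]
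   =\prod_{f\in E(W):\,v\in f}(1-\beta p_f)\le e^{-\beta pd}.
\]
Now~\eqref{eq:key} yields $\beta\le2e^{-\beta pd}$, that is,
\[
   d\le\frac{\ln(2/\beta)}{\beta p}\le\frac{4\ln(2/\delta)}{\delta^2p}.\qedhere
\]
\end{proof}

\subsection{Bounding the Size of the Cover}

\begin{lemma}\label{lem:size}
We have $|V\setminus W|+\E[\tau(W)]\le(1+\eps)\,\opt$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:conc} to the base graph $G[W]$ with $\theta=-\delta$. As
$\varphi(-\delta)\le\delta^2/2$, we get
\[
   \E\bigl[e^{-\delta\tau(W)}\bigr]
   \le\exp\Bigl(-\delta\bigl(1-\tfrac{3\delta}{2}\bigr)\E[\tau(W)]\Bigr).
\]
Jensen's inequality, the maximality of $W$, and this bound give, in that order,
\[
   e^{-\delta\,\opt}\le\Phi(V)\le\Phi(W)
   \le\exp\Bigl(-\delta(1-\delta)|V\setminus W|
        -\delta\bigl(1-\tfrac{3\delta}{2}\bigr)\E[\tau(W)]\Bigr).
\]
Comparing exponents, and using $1-\delta\ge1-3\delta/2=1-\eps/2$, we obtain
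\[
   (1-\eps/2)\bigl(|V\setminus W|+\E[\tau(W)]\bigr)\le\opt .
\]
The lemma follows because $1/(1-\eps/2)\le1+\eps$ for $\eps\le1$.
\end{proof}

Claim~\ref{cl:feasible} and Lemmas~\ref{lem:degree} and~\ref{lem:size} together
prove Theorem~\ref{thm:main}.

\begin{remark}
The algorithm of~\cite{Brand26} minimizes $|V\setminus U|+\E[\tau(U)]$ subject to
$|E(U)|\le2000\,n/(\eps^5p)$. Our set $W$ is feasible for this program. So the two
lemmas also prove the guarantee for that algorithm, even if its budget is lowered
to $nD/2$.
\end{remark}

\section{Concentration Bound for the Minimum Vertex Cover}\label{sec:conc}

We reveal $\Gstar$ one star at a time, where a \emph{star} is a set of edges with a
common endpoint. Adding a star to a graph raises the minimum vertex cover size by
$0$ or $1$. Lemma~\ref{lem:structural}, proved below, lets us choose the stars so
that few of them contain a realized edge.

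\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Call the base graph $G=(V,E)$, so that $Z=\tau(V)$, and let $S$ be the set given by
Lemma~\ref{lem:structural}. Assign each edge that meets $S$ to one of its endpoints
in $S$; this forms at most $|S|$ stars. Let each remaining edge be a star by itself.
We obtain a partition of $E$ into stars $B_1,\dots,B_m$. Let $X_i$ be the set of
realized edges in $B_i$, and let $q_i:=\Pr[X_i\ne\emptyset]$. The $X_i$ are
independent, and
\begin{equation}\label{eq:q}
   \sum_{i=1}^m q_i\le|S|+\sum_{e\in E(V\setminus S)}p_e\le3\,\E Z .
\end{equation}

Let $Z_i:=\E[Z\mid X_1,\dots,X_i]$, so that $Z_0=\E Z$ and $Z_m=Z$. Fix $i$ and
condition on $X_1,\dots,X_{i-1}$. For $x\subseteq B_i$, let $h(x)$ be the expected
minimum vertex cover size when the realized part of $B_i$ is set to $x$ and
$X_{i+1},\dots,X_m$ are drawn at random. Then $Z_i=h(X_i)$ and
$Z_{i-1}=\E[h(X_i)]$. Setting $Y:=h(X_i)-h(\emptyset)$, we therefore have
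$Z_i-Z_{i-1}=Y-\E Y$.

Since $B_i$ is a star, $0\le Y\le1$. Moreover, $Y=0$ when $X_i=\emptyset$. The
function $\varphi$ vanishes at $0$ and increases as its argument moves away from $0$
in either direction, so
$\varphi(\theta Y)\le\varphi(\theta)\,\mathbf{1}\{X_i\ne\emptyset\}$. Thus
\[
   \E\bigl[e^{\theta Y}\bigr]=1+\theta\,\E Y+\E[\varphi(\theta Y)]
   \le\exp\bigl(\theta\,\E Y+q_i\,\varphi(\theta)\bigr).
\]
In other words,
\[
   \E\bigl[e^{\theta(Z_i-Z_{i-1})}\bigm|X_1,\dots,X_{i-1}\bigr]
   \le e^{q_i\varphi(\theta)} .
\]
Applying this for $i=m,m-1,\dots,1$ gives
$\E[e^{\theta(Z-\E Z)}]\le\exp(\varphi(\theta)\sum_iq_i)$, and~\eqref{eq:q}
completes the proof.
\end{proof}

\subsection{A Structural Lemma from Greedy Matching}

\begin{lemma}\label{lem:structural}
For any base graph $G=(V,E)$ and any edge probabilities, some set $S\subseteq V$
satisfies
\[
   |S|+\sum_{e\in E(V\setminus S)}p_e\le3\,\E[\tau(V)].
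\]
\end{lemma}

\begin{proof}
Build a matching $M$ of $\Gstar$ by scanning $E$ in a fixed order. Call an edge
\emph{eligible} if both its endpoints are unmatched when it is scanned, and add it to
$M$ if it is eligible and realized. Eligibility depends only on earlier edges, so
$\Pr[e\in M]=p_e\Pr[e\text{ is eligible}]$. Let $T$ be the set of vertices matched at
the end. Every edge in $E(V\setminus T)$ was eligible, and therefore
\[
   \E\Bigl[|T|+\sum_{e\in E(V\setminus T)}p_e\Bigr]
   \le2\,\E|M|+\sum_{e\in E}p_e\Pr[e\text{ is eligible}]
   =3\,\E|M|\le3\,\E[\tau(V)].
\]
The last step holds because a cover contains an endpoint of each edge of $M$. Take
$S$ to be an outcome of $T$ for which the bracketed quantity is at most its mean.
\end{proof}

\section{Concluding Remarks}

The optimal $O_\eps(n/p)$ query bound for stochastic vertex cover follows from one
branching inequality and one moment estimate. The argument also lowers the dependence
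on $\eps$ from $\eps^{-5}$ to $\eps^{-2}\log(1/\eps)$, and it bounds the queries at
every vertex rather than on average. We do not know whether this dependence on $\eps$
is the best possible.

\end{document}
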